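\documentclass[oneside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\half}{\tfrac12}
\newcommand{\EQM}{E^{\rm QM}}

\begin{document}

\title{\bf The Gross-Pitaevskii Limit for Trapped Bosons:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb, Seiringer and Yngvason proved that Gross-Pitaevskii theory gives the
ground state energy and density of $N$ trapped bosons with a repulsive
interaction of scattering length $a$, when $N\to\infty$ with $Na$ fixed. We give
a short, self-contained proof of their theorem, with hard cores and potentials
of infinite range included. The lower bound rests on Dyson's lemma, one
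convolution, and Jensen's inequality. It needs no division into boxes, no result
on the homogeneous gas, and no information about the Gross-Pitaevskii minimizer.
\end{abstract}

\section{Introduction}

The Gross-Pitaevskii (GP) functional \cite{G,P} is the standard description of
the ground state of a dilute Bose gas in a trap. Lieb, Seiringer and Yngvason
\cite{LSY} showed that it is asymptotically exact, by reducing the problem to
the lower bound of Lieb and Yngvason \cite{LY} for the homogeneous gas. Our
purpose is to prove their theorem directly, assuming only textbook facts about
Sobolev spaces \cite{LL}.

We consider $N$ bosons in $\R^3$ with the Hamiltonian
\begin{equation}\label{ham}
H=\sum_{i=1}^N\left(-\nabla_i^2+V(x_i)\right)+\sum_{i<j}v_a(|x_i-x_j|),
\qquad v_a(r)=a^{-2}v(r/a).
\end{equation}
The trap $V\geq0$ is measurable and locally bounded, and $V(x)\to\infty$ as
$|x|\to\infty$. The function $v:(0,\infty)\to[0,\infty]$ is fixed and
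measurable. It may take the value $+\infty$, and we require only that
\begin{equation}\label{tail}
\tau(r)=\half\int_r^\infty v(t)\,t^2\,dt
\end{equation}
be finite for large $r$. This is the case if $v$ decays like $r^{-3-\epsilon}$.
The {\bf scattering length} of $v$ is the infimum of
\begin{equation}\label{scatt}
S[f]=\int_0^\infty\left(f'(r)^2+\half v(r)f(r)^2\right)r^2\,dr
\end{equation}
over real, locally absolutely continuous $f$ on $(0,\infty)$ that equal $1$ for
large $r$. (Appendix A checks that this agrees with the definition by the
scattering equation used in \cite{LSY}.) We normalize $v$ to have scattering
length $1$. Then $v_a$ has scattering length $a$.

The ground state energy $\EQM(N,a)$ is the infimum of the quadratic form
$\langle\Psi|H\Psi\rangle$ over normalized, symmetric $\Psi\in H^1(\R^{3N})$.
With $X=(x_2,\dots,x_N)$, the density per particle of such a state is
\begin{equation}
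\rho_\Psi(x)=\int|\Psi(x,X)|^2\,dX .
\end{equation}

The {\bf GP functional} with coupling constant $g\geq0$ is
\begin{equation}\label{gp}
\E_g[\phi]=\int_{\R^3}\left(|\nabla\phi|^2+V|\phi|^2+4\pi g|\phi|^4\right),
\end{equation}
and $e(g)$ denotes its infimum over $\phi\in H^1(\R^3)$ with $\|\phi\|_2=1$. In
the notation of \cite{LSY}, $g=a_1$ and $e(g)=E^{\rm GP}(1,a_1)$. The two
statements to be proved are the following.

\begin{thm}[Convergence of the energy]\label{thm1}
For every $g>0$
\begin{equation}
\lim_{N\to\infty}\frac{\EQM(N,g/N)}{N}=e(g),
\end{equation}
and the convergence is uniform for $g$ in bounded intervals.
\end{thm}

\begin{thm}[Convergence of the density]\label{thm2}
For $g>0$ the functional $\E_g$ has a unique nonnegative, normalized minimizer
$\phi^{\rm GP}$. Let $a=g/N$, and let $\Psi_N$ be ground states of $H$, or any
normalized, symmetric states with
$\langle\Psi_N|H\Psi_N\rangle=\EQM(N,a)+o(N)$. Then
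\begin{equation}
\lim_{N\to\infty}\rho_{\Psi_N}=(\phi^{\rm GP})^2
\qquad\text{strongly in }L^1(\R^3).
\end{equation}
\end{thm}

These contain Theorems 1.1 and 1.2 of \cite{LSY}. The convergence of the density
is weak there, and strong convergence for ground states was obtained in
\cite{LS02}.

The proof in \cite{LSY} (see also \cite{LSSY}) factors out the GP minimizer,
whose positivity and regularity must be established first. It then divides space
into boxes, controls the particle number in each, and applies \cite{LY}, which
in turn needs Dyson's lemma \cite{D}, Temple's inequality and a further division
into cells. The proofs of Lieb and Seiringer \cite{LS06} and of Nam, Rougerie
and Seiringer \cite{NRS} avoid boxes, cover rotating gases as well, and are the
closest to ours. They apply a generalized Dyson lemma \cite{LSS} to those
particles that have no close neighbor. They then remove this restriction by a
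three-body estimate, obtained from path integrals in \cite{LS06} and from a
bound on the square of the Hamiltonian in \cite{NRS}, and finish with coherent
states or the quantum de Finetti theorem. Methods based on Bogoliubov theory
give finer information, but assume an integrable interaction; see
\cite{NNRT,BSS} for traps and \cite{BBCO,CLN,RT} for recent work on the gas in
a box. A survey is given in \cite{R}.

Our lower bound also starts from the particles without close neighbors, but it
never puts the others back. Because the particles we keep are well separated,
the potential that Dyson's lemma produces from them is {\it bounded}. An a
priori bound on the kinetic energy of one particle then allows us to smear this
potential over a distance much larger than the particle spacing. After that the
interaction is a square, and Jensen's inequality turns it into the quartic term
of \eqref{gp}.

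This way of combining the steps is, to our knowledge, new, but the ingredients
are not. Writing the interaction as a square is Onsager's device \cite{O}.
Together with the Hoffmann-Ostenhof inequality \cite{HO} it gives the well-known
short proof of the mean-field limit \cite{Le,R}. That the interaction uses up
kinetic energy only in small balls around the particles was observed in
\cite{LS02}, and the replacement of many small fixed scatterers by a potential
is familiar from the crushed ice problem \cite{RaT}. For the upper bound we use
a symmetric variant of Dyson's nearest neighbor function \cite{D}, with a cutoff
so short that the norm of the trial state tends to $1$. Such cutoffs have been
used before, for instance in \cite{DS}.

Section 2 records the little that is needed about $\E_g$, and Section 3 contains
the upper bound. The lower bound and the two theorems are proved in Section 4.
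Throughout, $C$ denotes constants that do not depend on $N$.

\section{The Gross-Pitaevskii Functional}

\begin{lem}[Elementary properties]\label{gplem}
The infimum $e(g)$ can be taken over real $\phi\in C_0^\infty(\R^3)$, and it is
continuous in $g\in[0,\infty)$. For $g>0$ there is at most one nonnegative
minimizer.
\end{lem}

\begin{proof}
Replacing $\phi$ by $|\phi|$ does not raise the energy. Since $V$ is locally
bounded, cutting off and then mollifying approximates $|\phi|$ in $H^1$, in
$L^4$ and in $L^2(V\,dx)$. This proves the first claim.

As an infimum of nondecreasing affine functions, $e$ is concave, nondecreasing
and upper semicontinuous. The first property gives continuity for $g>0$, and the
other two give it at $g=0$.

If $\phi_1,\phi_2\geq0$ are minimizers, let $\phi^2=\half(\phi_1^2+\phi_2^2)$.
By the Schwarz inequality
$|\nabla\phi|^2\leq\half(|\nabla\phi_1|^2+|\nabla\phi_2|^2)$, and hence
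\[
e(g)\leq\E_g[\phi]\leq e(g)-\pi g\int(\phi_1^2-\phi_2^2)^2 .
\]
Thus $\phi_1=\phi_2$ if $g>0$.
\end{proof}

The existence of a minimizer will come out of the proof in Section 4.

\section{Upper Bound}

\begin{thm}[Upper bound for the energy]\label{upper}
If $N\to\infty$ and $Na\to g\geq0$, then $\limsup\EQM(N,a)/N\leq e(g)$.
\end{thm}

\begin{proof}
Fix a real, normalized $\phi\in C_0^\infty$ and a function $f$ as in
\eqref{scatt}, with $S[f]<\infty$ and $f(r)=1$ for $r\geq b$. We may assume
$0\leq f\leq1$, since passing to $\min(|f|,1)$ does not increase $S$. The trial
function is $\Psi=F\Phi$, where
\begin{equation}
\Phi=\prod_{i=1}^N\phi(x_i),\qquad F=\min_{i<j}f(|x_i-x_j|/a).
\end{equation}
It is symmetric and belongs to $H^1(\R^{3N})$. We write $\nabla$ for the
gradient in $\R^{3N}$. Almost everywhere, $\nabla F$ is the gradient of one of
the functions in the minimum, and $F$ is bounded by each of them. Therefore
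\[
|\nabla F|^2+\sum_{i<j}v_a(|x_i-x_j|)F^2\leq\sum_{i<j}w(x_i-x_j),
\]
where $w(x)=2a^{-2}f'(|x|/a)^2+v_a(|x|)f(|x|/a)^2$ has integral $8\pi aS[f]$.
Since $\int\phi^2\,(w*\phi^2)\leq\|w\|_1\int\phi^4$, we obtain
\begin{equation}\label{upint}
\int\Big(|\nabla F|^2+\sum_{i<j}v_a(|x_i-x_j|)F^2\Big)\Phi^2
\leq4\pi N^2a\,S[f]\int\phi^4 .
\end{equation}

Let $D$ be the set of configurations with $|x_i-x_j|<ab$ for some pair. Outside
$D$ we have $F=1$ and $\nabla F=0$. Summing over the pairs, and using that
$\phi$ is bounded,
\[
\int_D\Phi^2\leq CN^2a^3\leq C/N,\qquad\int_D|\nabla\Phi|^2\leq CN^3a^3\leq C.
\]
The first estimate gives $\|\Psi\|_2^2\geq1-C/N$. The second, with
\eqref{upint} and the Schwarz inequality, bounds the cross term
$2\int F\Phi\,\nabla F\cdot\nabla\Phi$ in the kinetic energy by $C\sqrt N$.
Using $F\leq1$ in the remaining terms, we find
\[
\langle\Psi|H\Psi\rangle\leq
N\int\left(|\nabla\phi|^2+V\phi^2+4\pi Na\,S[f]\,\phi^4\right)+C\sqrt N .
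\]
Divide by $N\|\Psi\|_2^2$ and let $N\to\infty$. The theorem follows on taking
the infimum over $f$, which replaces $S[f]$ by $1$, and then over $\phi$.
\end{proof}

\section{Lower Bound}

Two lengths, $R$ and $\ell$, enter the argument. They will be chosen so that
\[
a\ll R\ll N^{-1/3}\ll\ell\ll1 .
\]
Let $\theta$ be the uniform probability density on the shell $R/2<|x|<R$. Let
$\eta(x)=\ell^{-3}\eta_1(x/\ell)$, where $\eta_1$ is a fixed smooth, even
probability density supported in the unit ball. We shall use twice that, for a
probability density $\zeta$ supported in $|x|\leq s$,
\begin{equation}\label{transl}
\|h-\zeta*h\|_1\leq s\,\|\nabla h\|_1 .
\end{equation}
This is an average of the inequality
$\|h-h(\cdot-z)\|_1\leq|z|\,\|\nabla h\|_1$.

\subsection{One scatterer}

The first lemma is Dyson's \cite{D,LY}, in a form that allows infinite range.

\begin{lem}[Dyson's lemma]\label{dyson}
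Put $\kappa=\max\{0,\,1-\tau(R/2a)\}$. For real $\psi\in H^1(\R^3)$,
\begin{equation}
\int_{|x|<R}\left(|\nabla\psi|^2+\half v_a(|x|)\psi^2\right)
\geq4\pi a\kappa\int\theta\,\psi^2 .
\end{equation}
\end{lem}

\begin{proof}
For almost every unit vector $\omega$, the function $f(t)=\psi(t\omega)$ is
locally absolutely continuous on $(0,\infty)$. For $R/2<r<R$ we claim that
\[
\int_0^R\left(f'^2+\half v_af^2\right)t^2\,dt\geq a\kappa f(r)^2 .
\]
If $f(r)\neq0$, take the function equal to $f/f(r)$ on $(0,r]$ and to $1$ on
$(r,\infty)$. Its energy \eqref{scatt}, with $v_a$ in place of $v$, is at least
$a$. The interval $(r,\infty)$ contributes $a\tau(r/a)\leq a\tau(R/2a)$, and the
claim follows. Now multiply by $4\pi\theta(r\omega)r^2$, whose integral over $r$
is $1$, and integrate over $r$ and $\omega$.
\end{proof}

\subsection{The interaction energy}

In this subsection $\Psi\geq0$ is a normalized, symmetric state of finite
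energy. We write $\rho=\rho_\Psi$, $T=\int|\nabla_1\Psi|^2$, and
$\langle A\rangle=\int A\,\Psi^2$ for functions $A$ of the configuration.

Call particle $i$ {\it isolated} if $|x_i-x_j|\geq2R$ for all $j\neq i$. Let
$\chi_i=1$ in this case and $\chi_i=0$ otherwise. The density of isolated
particles is
\begin{equation}
\sigma(x_1)=\int\chi_1\,\Psi(x_1,X)^2\,dX\leq\rho(x_1).
\end{equation}
By symmetry the energy per particle can be split as
\begin{equation}\label{split}
\frac1N\langle\Psi|H\Psi\rangle=\int\chi_1|\nabla_1\Psi|^2+\int V\rho+I,
\end{equation}
where
\begin{equation}
I=\int(1-\chi_1)|\nabla_1\Psi|^2
+\half\sum_{j=2}^N\big\langle v_a(|x_1-x_j|)\big\rangle .
\end{equation}
The three terms in \eqref{split} will produce the three terms in \eqref{gp}.

\begin{lem}[Most particles are isolated]\label{isol}
\begin{equation}
\|\rho-\sigma\|_1=\langle1-\chi_1\rangle\leq C\,(NR^3)^{2/3}\,T .
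\end{equation}
\end{lem}

\begin{proof}
Fix $X$ and let $\psi=\Psi(\cdot,X)$. The set $B$ of points $x_1$ with
$\chi_1=0$ has volume at most $CNR^3$. By H\"older's and Sobolev's inequalities,
$\int_B\psi^2\leq|B|^{2/3}\|\psi\|_6^2\leq C|B|^{2/3}\|\nabla\psi\|_2^2$.
Integrate over $X$.
\end{proof}

The main estimate of the paper is the following.

\begin{thm}[Lower bound for the interaction energy]\label{inter}
For all $R,\ell>0$,
\begin{equation}\label{main}
I\geq4\pi Na\kappa\left[\int(\eta*\sigma)^2
-C\left(\frac{\ell\sqrt T}{NR^3}+\frac{R}{\ell^4}+\frac1{N\ell^3}\right)\right],
\end{equation}
with a constant $C$ that depends only on $\eta_1$.
\end{thm}

\begin{proof}
\textit{Step 1 (A bounded potential):} Fix $X$ and let $\psi=\Psi(\cdot,X)$,
which is in $H^1(\R^3)$ for almost every $X$. Let $J$ be the set of indices
$j\geq2$ such that $|x_j-x_i|\geq2R$ for all $i\geq2$ with $i\neq j$. Note that
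$J$ does {\it not} depend on $x_1$. The open balls of radius $R$ around the
points $x_j$, $j\in J$, are disjoint, and $\chi_1=0$ when $x_1$ lies in one of
them. We apply Lemma \ref{dyson} in each ball, drop the other nonnegative
contributions to $I$, and integrate over $X$. The result is
\begin{equation}\label{step1}
I\geq4\pi Na\kappa\,\langle W(x_1)\rangle,\qquad
W(x)=\frac1N\sum_{j\in J}\theta(x-x_j).
\end{equation}
Because the balls are disjoint, $0\leq W\leq C/(NR^3)$.

\medskip
\textit{Step 2 (Smearing):} Let $k=\eta*\eta$. This is an even probability
density supported in $|x|\leq2\ell$, with $k\leq C\ell^{-3}$ and
$|\nabla k|\leq C\ell^{-4}$. Still at fixed $X$, \eqref{transl} with $h=\psi^2$
gives
\[
\int(k*W-W)\,\psi^2=\int W\,(k*\psi^2-\psi^2)
\leq\frac{C\ell}{NR^3}\int\psi\,|\nabla\psi| .
\]
Since $\theta$ is a probability density supported in $|x|\leq R$, we also have
$k*\theta\geq k-CR\ell^{-4}$. Integrating over $X$ and using
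$\int\Psi|\nabla_1\Psi|\leq\sqrt T$, we conclude that
\begin{equation}\label{step2}
\langle W(x_1)\rangle\geq\frac1N\Big\langle\sum_{j\in J}k(x_1-x_j)\Big\rangle
-\frac{C\ell\sqrt T}{NR^3}-\frac{CR}{\ell^4}.
\end{equation}

\medskip
\textit{Step 3 (Jensen's inequality):} Every isolated particle $j\geq2$ belongs
to $J$, and $k\geq0$. Hence the sum in \eqref{step2} is at least
$\sum_{j\geq2}\chi_1\chi_j\,k(x_1-x_j)$. By the symmetry of $\Psi$,
\begin{equation}\label{step3}
\begin{split}
\frac1N\Big\langle\sum_{j\in J}k(x_1-x_j)\Big\rangle
&\geq\frac1{N^2}\Big\langle\sum_{i\neq j}\chi_i\chi_j\,k(x_i-x_j)\Big\rangle\\
&\geq\int\big\langle m(y)^2\big\rangle\,dy-\frac{k(0)}N,
\end{split}
\end{equation}
where $m(y)=N^{-1}\sum_{i=1}^N\chi_i\,\eta(y-x_i)$. In the last line we added
and subtracted the terms $i=j$, and used
$k(x_i-x_j)=\int\eta(y-x_i)\eta(y-x_j)\,dy$. Finally,
\[
\big\langle m(y)^2\big\rangle\geq\big\langle m(y)\big\rangle^2
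=(\eta*\sigma)(y)^2 .
\]
Together with \eqref{step1}--\eqref{step3} this proves \eqref{main}.
\end{proof}

\begin{rem}[Why no three-body estimate is needed]
One might try to restore the omitted particles in \eqref{step2}, so as to reach
a two-body Hamiltonian. Lemma \ref{isol} would bound the cost only by
$C\ell^{-3}(NR^3)^{2/3}T$, which is large because Step 2 requires
$\ell\ll NR^3$. Step 3 instead omits particle $1$ as well when it is not
isolated. The only effect is that $\rho$ is replaced by $\sigma$, and for this
smallness in $L^1$ will be enough.
\end{rem}

\subsection{The total energy}

\begin{thm}[Lower bound for the energy]\label{lower}
Let $N\to\infty$ along some sequence, with $Na\to g\geq0$. Let $\Psi_N$ be
normalized and symmetric, with $\langle\Psi_N|H\Psi_N\rangle\leq CN$. Then there
are a subsequence and a normalized $\phi\geq0$ in $H^1(\R^3)$ such that, along
the subsequence, $\rho_{\Psi_N}\to\phi^2$ in $L^1$ and
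\begin{equation}
\liminf\frac1N\langle\Psi_N|H\Psi_N\rangle\geq\E_g[\phi].
\end{equation}
\end{thm}

\begin{proof}
We may assume $\Psi_N\geq0$, since $|\Psi_N|$ has the same density and no larger
energy. We drop the index $N$ from $\Psi$, $\rho$, $\sigma$, $T$ and $I$, and
pass to subsequences without further mention. Choose
\[
R=N^{-7/20},\qquad\ell=N^{-1/12}.
\]
By hypothesis $T$ and $\int V\rho$ are bounded. Since $NR^3=N^{-1/20}$, Lemma
\ref{isol} gives $\langle1-\chi_1\rangle\to0$. The three error terms in
\eqref{main} are $O(N^{-1/30})$, $O(N^{-1/60})$ and $O(N^{-3/4})$. Moreover
$R/a\to\infty$, so $\kappa\to1$.

\medskip
\textit{Step 1 (Compactness):} Let $\phi_N=\sqrt\rho$. We have
\begin{equation}\label{ho}
\phi_N\nabla\phi_N=\half\nabla\rho=\int\Psi\,\nabla_1\Psi\,dX,
\end{equation}
and the Schwarz inequality in $X$ gives $\int|\nabla\phi_N|^2\leq T$
(cf.\ \cite{HO}). Thus $\phi_N$ converges to some $\phi\geq0$ weakly in $H^1$
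and, by Rellich's theorem, strongly in $L^2$ on bounded sets. No mass escapes to
infinity, because $\int V\rho$ is bounded and $V\to\infty$. Hence
$\phi_N\to\phi$ in $L^2$, $\|\phi\|_2=1$, and $\rho\to\phi^2$ in $L^1$ and
almost everywhere. By Fatou's lemma,
\begin{equation}\label{pot}
\liminf\int V\rho\geq\int V\phi^2 .
\end{equation}

\medskip
\textit{Step 2 (The quartic term):} By Lemma \ref{isol}, \eqref{transl} and
\eqref{ho},
\[
\|\eta*\sigma-\rho\|_1\leq\|\sigma-\rho\|_1+\ell\,\|\nabla\rho\|_1
\leq\langle1-\chi_1\rangle+2\ell\sqrt T\to0 .
\]
So $\eta*\sigma\to\phi^2$ in $L^1$ and almost everywhere. Theorem \ref{inter}
and Fatou's lemma yield
\begin{equation}\label{quart}
\liminf I\geq4\pi g\int\phi^4 .
\end{equation}

\medskip
\textit{Step 3 (The gradient term):} Define a vector field by
\[
G_N=\phi_N^{-1}\int\chi_1\,\Psi\,\nabla_1\Psi\,dX
\]
where $\phi_N>0$, and by $G_N=0$ elsewhere. The Schwarz inequality and
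\eqref{ho} give
\[
\int|G_N|^2\leq\int\chi_1|\nabla_1\Psi|^2,\qquad
\big\|\phi_N(\nabla\phi_N-G_N)\big\|_1
\leq\sqrt{\langle1-\chi_1\rangle\,T}\to0 .
\]
By the first bound $G_N$ has a weak limit $G$ in $L^2$. Since $\phi_N\to\phi$
strongly in $L^2$, the second implies $\phi\,(\nabla\phi-G)=0$. Thus
$\nabla\phi=G$ where $\phi>0$, while $\nabla\phi=0$ almost everywhere on the set
where $\phi=0$ \cite[Theorem 6.19]{LL}. Consequently
\begin{equation}\label{kin}
\liminf\int\chi_1|\nabla_1\Psi|^2\geq\int|G|^2\geq\int|\nabla\phi|^2 .
\end{equation}
Inserting \eqref{pot}, \eqref{quart} and \eqref{kin} in \eqref{split} completes
the proof.
\end{proof}

\subsection{The limit theorems}

Let $N\to\infty$ along any sequence, with $Na\to g\geq0$, and take normalized,
symmetric states with $\langle\Psi_N|H\Psi_N\rangle=\EQM(N,a)+o(N)$. By Theorem
\ref{upper} their energy is $O(N)$, so Theorem \ref{lower} applies. Along a
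subsequence, $\rho_{\Psi_N}\to\phi^2$ in $L^1$ and
\begin{equation}\label{chain}
e(g)\leq\E_g[\phi]\leq\liminf\frac{\EQM(N,a)}N
\leq\limsup\frac{\EQM(N,a)}N\leq e(g).
\end{equation}
The original sequence was arbitrary, so $\EQM(N,a)/N\to e(g)$ whenever
$Na\to g$.

If the convergence in Theorem \ref{thm1} were not uniform on some interval
$(0,g_0]$, there would be a sequence with $Na\to g\in[0,g_0]$ along which
$|\EQM(N,a)/N-e(Na)|$ stays away from zero. This is impossible, since both terms
tend to $e(g)$, the second by Lemma \ref{gplem}. Theorem \ref{thm1} is proved.

Equality in \eqref{chain} shows that $\phi$ minimizes $\E_g$. For $g>0$, Lemma
\ref{gplem} says that it is the only nonnegative minimizer. Every subsequence of
$\rho_{\Psi_N}$ therefore has a further subsequence converging in $L^1$ to the
same limit $(\phi^{\rm GP})^2$, and Theorem \ref{thm2} follows.

\section{Conclusions}

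The energy and density theorems of \cite{LSY} have been derived, under
hypotheses that include the original ones, from the variational definition of
the scattering length and elementary inequalities. The only a priori information
used about the many-body state is its symmetry and a bound on its energy per
particle. The limit is taken by compactness, so no rate of convergence results.
Condensation and rotating gases, which are treated in \cite{LS02,LS06,NRS}, have
not been considered here.

\appendix
\section*{Appendix A}

In \cite{LSY} the scattering length is defined as the limit of $r-u(r)/u'(r)$ as
$r\to\infty$, where $-u''+\half vu=0$ and $u(0)=0$. (If $v$ is singular or has a
hard core, $u$ is understood as the weak solution of locally finite energy.) For
completeness we verify the standard fact that this limit equals $\inf S$; see
also \cite[Appendix C]{LSSY}.

For large $r$ let $s(r)$ be the infimum of $\int_0^r(f'^2+\half vf^2)t^2\,dt$
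under the condition $f(r)=1$. Then $s(r)+\tau(r)$ is the infimum of $S[f]$ over
those $f$ that equal $1$ on $[r,\infty)$. It decreases to $\inf S$ as
$r\to\infty$, and so $s(r)\to\inf S$.

As before we may take $0\leq f\leq1$. The substitution $w(t)=tf(t)$, for which
$w'^2=t^2f'^2+(tf^2)'$, gives
\[
s(r)+r=\inf\left\{\int_0^r\left(w'^2+\half vw^2\right)dt:\
w(0)=0,\ w(r)=r\right\}.
\]
This convex problem has the scattering equation as its variational equation, so
its minimizer is $w=ru/u(r)$. An integration by parts shows that the minimum is
$w(r)w'(r)=r^2u'(r)/u(r)$. Therefore
\[
r-\frac{u(r)}{u'(r)}=\frac{r\,s(r)}{r+s(r)}\longrightarrow\inf S
\qquad\text{as }r\to\infty .
\]

\end{document}
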